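\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{hyperref}

\newcommand{\termDef}[1]{\textbf{\textit{#1}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\sL}{\textup{\L}}
\newcommand{\FL}{\mathbf{FL_{ew}}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\test}{\mathsf{test}}
\let\leq=\leqslant
\let\geq=\geqslant
\let\Box=\square

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{On the complexity of transitive modal many-valued logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

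\begin{abstract}
Vidal proved that local consequence over transitive Kripke models is undecidable, in three variables, for every non-contractive class of weakly-archimedean $FL_{ew}$-chains. We show that the set of valid formulas is already undecidable, in one variable, without the $\Delta$ operation and without any archimedean assumption. With more variables, the same holds over every class of transitive frames of unbounded depth. We then find the exact complexity of the main examples. In transitive \L ukasiewicz logic validity is $\Pi^0_1$-complete and consequence is $\Pi^0_2$-complete, while in transitive Product logic both are $\Pi^1_1$-complete. The global \L ukasiewicz and Product logics of all frames turn out to be $\Pi^0_2$-complete and $\Pi^1_1$-complete, respectively. Finally, we prove Vidal's conjecture that her theorem holds for algebras that are not linearly ordered.
\end{abstract}

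\maketitle

\section{Introduction}

Evaluating modal formulas in a residuated lattice allows one to reason about graded information that varies along a relation. The resulting \textit{modal many-valued logics} go back to Fitting \cite{Fi92} and H\'ajek \cite{Ha98}. Transitive relations are of special interest, since they underlie the temporal, epistemic and preferential readings of the modalities. In the two-valued case they are computationally harmless: $K4$ and $S4$ are decidable. We study the many-valued case, always with a crisp accessibility relation.

Over arbitrary frames, local consequence is decidable for the standard G\"odel algebra \cite{CaMeRo17}, the standard MV algebra \cite{Vi21} and the standard Product algebra (see the account in \cite{Vi22}). Axiomatic systems with infinitary rules have been given in the \L ukasiewicz case \cite{HaTe13} and, for an expanded language, in the Product case \cite{ViEsGo17}. Negative results appeared in the neighbouring field of Fuzzy Description Logics \cite{CeSt13,BoDiPe15}, where they concern consistency of knowledge bases with valued relations.

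The results closest to ours are due to Vidal. Call a class of algebras non-contractive if it satisfies none of the equations $x^{n+1}=x^n$. By \cite[Theorem 3.1]{Vi21}, for every non-contractive class of weakly-archimedean $FL_{ew}$-chains, local consequence in three variables is undecidable over transitive models, and also over finite transitive models. The proof gives $\Pi^0_1$-hardness, and a footnote conjectures that linearity is not needed. In \cite{Vi22} it is further proven that the global \L ukasiewicz and Product logics of all frames are not recursively enumerable. All these results concern deductions from premises, which are required to take exactly the value $1$. For validity, undecidability is obtained in \cite{Vi21} only after adding the projection $\Delta$, which restores the Deduction Theorem. To our knowledge, the decidability of transitive validity in the original language, the conjecture, and the exact complexity of these logics have remained open.

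Our main contribution is that premises are unnecessary. For every non-contractive class of chains, weakly-archimedean or not, validity of one-variable formulas in transitive models is undecidable (Theorem \ref{th:main}). With more variables the result covers every class of transitive frames of unbounded depth, such as the frames of $S4$, $S4.3$ or $GL$. The obstacle is that a refutation of $\gamma\to\varphi$ makes $\gamma$ only approximately true, so that each step of a simulated computation may introduce an error. We let the code of a configuration grow geometrically with time, so that the relative errors have a small sum however long the computation is.

A second contribution is the exact complexity of the main examples. Each problem below is complete for the class shown, already in one variable.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|cc}
transitive models over & validity & local consequence\\ \hline
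all finite MV chains & $\Pi^0_1$ & $\Pi^0_1$\\
the standard MV algebra & $\Pi^0_1$ & $\Pi^0_2$\\
the standard Product algebra & $\Pi^1_1$ & $\Pi^1_1$
\end{tabular}
\end{center}
The same proofs sharpen \cite{Vi22}: global consequence over all frames is $\Pi^0_2$-complete in the \L ukasiewicz case and $\Pi^1_1$-complete in the Product case. For comparison, the tautologies of full first-order \L ukasiewicz logic are $\Pi^0_2$-complete \cite{Ra81}, and those of first-order Product logic are not arithmetical \cite{Mo01}. Our third contribution is a proof of the conjecture on linearity, again in one variable.

Several ingredients come from earlier work. From \cite{Vi21} we take the coding of numbers as powers of one element, the use of a product under a modality to obtain a common witness, and the use of weak archimedeanicity to dispose of infinite depth. Exponential coding of counters is customary for hybrid automata \cite{HKPV98}. Variables are eliminated by attaching marked worlds, as in classical modal logic \cite{Hal95,ChRy03}. The hypothesis of unbounded depth is modelled on \cite{GKWZ05}.

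Section \ref{sec:prel} fixes notation and the problems from which we reduce. Section \ref{sec:undec} proves the main theorem. Sections \ref{sec:luk} and \ref{sec:prod} deal with the \L ukasiewicz and Product logics, and Section \ref{sec:nonlin} with algebras that are not chains.

\section{Preliminaries}\label{sec:prel}

\begin{definition}
An \termDef{$\FL$-algebra} $\A=\langle A;\wedge,\vee,\cdot,\to,0,1\rangle$ is a bounded lattice with a commutative monoid operation $\cdot$ whose unit is the top element $1$, and such that $ab\leq c$ if and only if $a\leq b\to c$. A \termDef{chain} is a linearly ordered $\FL$-algebra.
\end{definition}

The product is monotone, and $a\to b=1$ if and only if $a\leq b$. We put $\neg a=a\to0$, $a\leftrightarrow b=(a\to b)(b\to a)$ and $a^0=1$. The main examples are the following chains.
\begin{itemize}
\item $[0,1]_\sL$, with $ab=\max\{0,a+b-1\}$ and $a\to b=\min\{1,1-a+b\}$. Here $a\oplus b\coloneqq\neg a\to b=\min\{1,a+b\}$. For $N\geq1$, $MV_N$ is the subalgebra on $\{0,\frac1N,\dots,1\}$.
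\item $[0,1]_\Pi$, with the real product and $a\to b=b/a$ for $a>b$. Its subalgebra on $\{0\}\cup\{2^{-n}:n\in\N\}$ is the \termDef{one-generated product algebra}.
\end{itemize}

\begin{definition}
The \termDef{index} $\iota(a)$ of an element $a$ is the least $n$ with $a^{n+1}=a^n$, or $\infty$ if there is none. A class of algebras is \termDef{non-contractive} if the indices of the elements of its members have no finite bound. An algebra is \termDef{weakly-archimedean} if $ab=b$ whenever $b\leq a^n$ for all $n$.
\end{definition}

Thus $a^{n+1}<a^n$ exactly when $n<\iota(a)$.

\begin{definition}
An \termDef{$\A$-model} $\M=\langle W,R,e\rangle$ consists of a frame, with $R\subseteq W^2$, and a map $e$ assigning an element of $A$ to each world and formula, which respects the propositional operations at each world and satisfies
\[e(v,\Box\varphi)=\bigwedge_{Rvw}e(w,\varphi),\qquad e(v,\Diamond\varphi)=\bigvee_{Rvw}e(w,\varphi).\]
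\end{definition}

These infima and suprema are required to exist, so all our models are \textit{safe} in the sense of \cite{Vi21}. An evaluation of the variables extends to a model whenever $\A$ is complete or each variable takes finitely many values. For a substitution $\sigma$, we let $\M^\sigma$ be the model on the same frame with $e^\sigma(w,\varphi)=e(w,\sigma\varphi)$.

For a class $\F$ of frames and a class $\cA$ of algebras, $\F_\cA$ is the corresponding class of models. As in \cite{Vi21}, $\K$, $4\K$ and $\omega4\K$ stand for all frames, transitive frames and finite transitive frames. The subscripts $\sL$ and $\omega\sL$ stand for $\{[0,1]_\sL\}$ and $\{MV_N:N\geq1\}$.

\begin{definition}
A formula is \termDef{true} at a world if its value there is $1$. Let $\mathbb C$ be a class of models and $\Gamma\cup\{\varphi\}$ a finite set of formulas.
\begin{itemize}
\item $\varphi$ is \termDef{valid} in $\mathbb C$ if it is true at all worlds of all models in $\mathbb C$.
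\item $\Gamma\vdash_{\mathbb C}\varphi$ (\termDef{local consequence}) if, in each model in $\mathbb C$, $\varphi$ is true at every world at which $\Gamma$ is true.
\item $\Gamma\vdash^g_{\mathbb C}\varphi$ (\termDef{global consequence}) if $\varphi$ is true everywhere in each model in $\mathbb C$ in which $\Gamma$ is true everywhere.
\end{itemize}
\end{definition}

A \termDef{path} of length $n$ is a sequence $w_0,\dots,w_n$ with $Rw_iw_{i+1}$ for all $i<n$. It is \termDef{strict} if $Rw_{i+1}w_i$ fails for all $i<n$. A class of transitive frames has \termDef{unbounded depth} if its members contain arbitrarily long strict paths. The \termDef{height} of a world is the supremum of the lengths of the paths starting from it. The formulas
\[\Diamond^k1\qquad\text{and}\qquad \varepsilon_k\coloneqq\Diamond^k1\wedge\Box^{k+1}0\]
take only the values $0$ and $1$. They are true at the worlds of height at least $k$ and exactly $k$, respectively.

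We close the section with the machines used in our reductions.

\begin{definition}
A \termDef{counter system} $M=\langle d,T,F\rangle$ consists of a number $d\geq1$, a family $F$ of subsets of $\{1,\dots,d\}$, and a set $T$ of \termDef{rules} $\langle Z,\delta\rangle$, where $Z\subseteq\{1,\dots,d\}$, $Z\notin F$, $\delta\in\{-1,0,1\}^d$, and $\delta_i\geq0$ for $i\in Z$.

A \termDef{configuration} is a tuple $\bn\in\N^d$. Put $Z(\bn)=\{i:n_i=0\}$, and call $\bn$ \termDef{accepting} if $Z(\bn)\in F$. A rule $\langle Z(\bn),\delta\rangle$ leads from $\bn$ to $\bn+\delta$, and a \termDef{run} is a finite or infinite sequence of such steps. $M$ is \termDef{deterministic} if no $Z$ occurs in two rules. In that case $M$ \termDef{accepts} (\termDef{rejects}) $\bn$ if the maximal run from $\bn$ is finite and its last configuration is (is not) accepting.
\end{definition}

A counter machine \cite{Mi67} becomes a counter system if we add, for each control state, a counter holding $1$ in that state and $0$ otherwise. Hence we have the following standard facts. Hardness always refers to computable many-one reductions.
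\begin{itemize}
\item[(F1)] There is a deterministic $M$ whose set of accepted configurations is $\Sigma^0_1$-complete and recursively inseparable from its set of rejected configurations.
\item[(F2)] It is $\Sigma^0_2$-hard to decide, given a deterministic $M$ and $n_2,\dots,n_d$, whether for some $n_1$ there is an infinite run from $\langle n_1,\dots,n_d\rangle$.
\item[(F3)] It is $\Sigma^1_1$-hard to decide, given $M$, $\bn$ and $T_0\subseteq T$, whether some infinite run from $\bn$ uses rules of $T_0$ infinitely often.
\end{itemize}
For (F1), take a universal machine which accepts on output $0$ and rejects on any other output. (F2) is the $\Pi^0_2$-completeness of totality; see \cite{So87} for both. (F3) is the recurrence problem for nondeterministic counter machines \cite{AlHe94}.

\section{Undecidability of transitive validity}\label{sec:undec}

In this section $\cA$ is a non-contractive class of chains and $\F$ is a class of transitive frames of unbounded depth. Besides the examples in \cite{Vi21}, $\cA$ may be the class of all MV chains, of all BL chains or of all chains, or it may consist of any one infinite MV chain.

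\begin{theorem}\label{th:main}
The set of formulas valid in $\F_\cA$ is undecidable. If the algebras in $\cA$ are weakly-archimedean, or the frames in $\F$ are finite, then this set is $\Pi^0_1$-hard, and so not recursively enumerable. For $4\K_\cA$ and $\omega4\K_\cA$, these statements hold for formulas in one variable.
\end{theorem}

The theorem will follow from Proposition \ref{prop:main}. Fix a counter system $M=\langle d,T,F\rangle$ and an initial configuration $\bn^0$. Put
\[C=2d+8,\qquad D=C+2,\qquad H=8D.\]
With the convention $n_0=\delta_0=0$, define for $0\leq i\leq d$
\[m_i(j,\bn)=H\,4^j\,2^{n_i},\qquad c_i(\delta)=2^{2+\delta_i}\in\{2,4,8\},\]
so that $m_i(j+1,\bn+\delta)=c_i(\delta)\,m_i(j,\bn)$. Configuration $\bn$ at time $j$ will be represented by a world where each variable $x_i$ is close to $a^{m_i(j,\bn)}$. Here $a$ is the value of a variable $y$ at the root. Two more variables $r_0,r_1$ mark the worlds in use; alternating between them lets us handle reflexive worlds.

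For $1\leq h\leq d+2$ and formulas $z_0,\dots,z_{h-1}$, let $\nxt(z_0,\dots,z_{h-1})$ be
\[\bigvee_{\rho\in\{r_0,r_1\}}\Bigl[\ \bigwedge_{i<h}\bigl(\Diamond(\rho x_i)\to z_i\bigr)\ \wedge\ \Bigl(\prod_{i<h}z_i\to\Diamond\bigl(\rho\prod_{i<h}(\rho x_i)\bigr)\Bigr)\Bigr].\]
Write $\bar x^\delta$ for the list $x_0^{c_0(\delta)},\dots,x_d^{c_d(\delta)}$, put $S_0=\sum_{i=0}^d m_i(0,\bn^0)$, and let
\begin{align*}
g&\coloneqq r_0\vee r_1,\qquad X\coloneqq x_0\cdots x_d,\qquad \beta\coloneqq y^C\,\Box(g\to x_0),\\
\test_Z&\coloneqq\bigwedge_{i\in Z}(x_0\to x_i)\wedge\bigwedge_{i\in\{1,\dots,d\}\setminus Z}(x_i\to x_0^2),\\
\nu&\coloneqq\nxt\bigl(y^{m_0(0,\bn^0)},\dots,y^{m_d(0,\bn^0)}\bigr),\\
\theta&\coloneqq\neg g\vee\bigvee_{Z\in F}\test_Z\vee\bigvee_{\langle Z,\delta\rangle\in T}\bigl(\test_Z\wedge\nxt(\bar x^\delta)\bigr).
\end{align*}
Finally, let $\varphi_{M,\bn^0}$ be the disjunction of the formulas
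\begin{itemize}
\item[(D1)] $(\nu\wedge\Box\theta)\to y$;
\item[(D2)] $y^{S_0+1}\to y^{S_0+2}$;
\item[(D3)] $y^C\to\Diamond\bigl(g\wedge(X^9\to X^{10})\bigr)$;
\item[(D4)] $\beta\to\beta y$.
\end{itemize}
The failure of (D1) says that the rules of $M$ are obeyed up to an error $a$. The failure of (D2) and (D3) keeps the relevant powers of $a$ distinct. The failure of (D4) excludes infinite runs in weakly-archimedean chains.

We first show how to read a run off a countermodel. Fix a model over a chain $\A$ and an element $a\in A$. For $b\in A$, let $\ell(b)$ be the least $n$ with $a^n\leq b$, or $\infty$ if there is none, and write $\ell(t,\chi)$ for $\ell(e(t,\chi))$. The following are immediate.
\begin{itemize}
\item[(L1)] If $1\leq\ell(b)=n<\infty$, then $a^n\leq b<a^{n-1}$.
\item[(L2)] $\ell$ is order-reversing, and $\ell(a^n)=n$ for $n\leq\iota(a)$.
\item[(L3)] If $a\leq b\to b'$, then $\ell(b')\leq\ell(b)+1$.
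\item[(L4)] If $1\leq\ell(b)=n<\infty$ and $cn\leq\iota(a)$, then $c(n-1)\leq\ell(b^c)\leq cn$.
\end{itemize}

The first lemma produces a successor at which each $x_i$ is close to the present value of $z_i$. The point is that the error does not depend on these values.

\begin{lemma}\label{lem:step}
Suppose that $e(t,\nxt(z_0,\dots,z_{h-1}))\geq a$. Let $l_i=\ell(t,z_i)$ and $S=\sum_{i<h}l_i$, and assume that $C\leq l_i<\infty$ for all $i<h$ and $S+2\leq\iota(a)$. Then $t$ has a successor $t'$ such that
\[e(t',g)\geq a^C\qquad\text{and}\qquad|\ell(t',x_i)-l_i|\leq C\quad\text{for all }i<h.\]
\end{lemma}
\begin{proof}
By linearity, the disjunct of some $\rho$ has value at least $a$. Its last conjunct gives
\[e\Bigl(t,\Diamond\bigl(\rho\prod_{i<h}(\rho x_i)\bigr)\Bigr)\geq a^{S+1}>a^{S+2}.\]
So, again by linearity, there is a successor $t'$ for which $q=e(t',\rho)$ and $b_i=e(t',x_i)$ satisfy
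\begin{equation}\label{eq:low}
q\prod_{i<h}(qb_i)>a^{S+2}.
\end{equation}
The other conjuncts give $aqb_i\leq e(t,z_i)<a^{l_i-1}$, and hence
\begin{equation}\label{eq:up}
qb_i<a^{l_i-2}\qquad(i<h).
\end{equation}
We draw three conclusions.
\begin{itemize}
\item If $q\leq a^{2h+2}$, then by \eqref{eq:up} the left side of \eqref{eq:low} is at most $a^{2h+2}a^{S-2h}=a^{S+2}$. So $q>a^{2h+2}$.
\item If $b_i\leq a^{l_i+2h}$, then the same product is at most $a^{l_i+2h}a^{S-l_i-2(h-1)}=a^{S+2}$. So $\ell(b_i)\leq l_i+2h$.
\item If $b_i\geq a^{l_i-2h-4}$, then $qb_i\geq a^{l_i-2}$ by the first item, against \eqref{eq:up}. So $\ell(b_i)>l_i-2h-4$.
\end{itemize}
Since $2h+4\leq C$, the lemma follows.
\end{proof}

Say that a world $t$ \termDef{codes} $\langle j,\bn\rangle$ if $e(t,g)\geq a^C$ and
\[|\ell(t,x_i)-m_i(j,\bn)|\leq\tfrac14m_i(j,\bn)-D\qquad(0\leq i\leq d).\]
In that case
\begin{equation}\label{eq:growth}
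\infty>\ell(t,x_i)\geq 6D\cdot4^j+D.
\end{equation}
This tolerance is narrow enough for the zero tests to be correct, and it widens fast enough to absorb each new error.

\begin{lemma}\label{lem:code}
Suppose that $t$ codes $\langle j,\bn\rangle$ and $\iota(a)\geq8\sum_{i=0}^d\ell(t,x_i)+2$. Then:
\begin{enumerate}
\item $e(t,\neg g)<a$.
\item If $e(t,\test_Z)\geq a$, then $Z=Z(\bn)$.
\item Let $\langle Z(\bn),\delta\rangle\in T$ and $l_i=\ell(t,x_i^{c_i(\delta)})$. Then $C\leq l_i\leq8\ell(t,x_i)$. Moreover, any world $t'$ with $e(t',g)\geq a^C$ and $|\ell(t',x_i)-l_i|\leq C$ for all $i\leq d$ codes $\langle j+1,\bn+\delta\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\ell_i=\ell(t,x_i)$ and $m_i=m_i(j,\bn)$.

(1) Otherwise $a^{C+1}\leq e(t,g\cdot\neg g)=0$. Then $\iota(a)\leq C+1$, contrary to the hypothesis and \eqref{eq:growth}.

(2) For $i\in Z$, (L3) gives $\ell_i\leq\ell_0+1\leq\frac54m_0$, whereas $n_i\geq1$ would give $\ell_i\geq\frac34m_i\geq\frac32m_0$. So $n_i=0$. For $i\in\{1,\dots,d\}\setminus Z$, (L3) and (L4) give $\ell_i\geq\ell(t,x_0^2)-1\geq2\ell_0-3\geq\frac32m_0$, whereas $n_i=0$ would give $\ell_i\leq\frac54m_0$. So $n_i\geq1$.

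(3) Let $c=c_i(\delta)$. By (L4), $c(\ell_i-1)\leq l_i\leq c\ell_i$, which with \eqref{eq:growth} gives the first claim. Since $c\geq2$, we have $(c-1)D\geq C+c$. Therefore
\[|\ell(t',x_i)-cm_i|\leq C+c+c\bigl(\tfrac14m_i-D\bigr)\leq\tfrac14cm_i-D,\]
and $cm_i=m_i(j+1,\bn+\delta)$.
\end{proof}

\begin{lemma}\label{lem:sound}
Let $\M$ be a transitive model over a chain, with $e(u,\varphi_{M,\bn^0})<1$. Then $M$ has a run from $\bn^0$ which is infinite or ends in an accepting configuration. If $\M$ is finite or its algebra is weakly-archimedean, then there is a run of the second kind.
\end{lemma}
\begin{proof}
Let $a=e(u,y)$. None of (D1)--(D4) is true at $u$. From (D1) we get $e(u,\nu)\geq a$, and $e(t,\theta)\geq a$ for every successor $t$ of $u$. From (D2) we get $\iota(a)\geq S_0+2$. By (L2), Lemma \ref{lem:step} applies to $\nu$ at $u$. The successor $t_0$ that it provides codes $\langle0,\bn^0\rangle$, because $C\leq\frac14H-D$.

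Suppose that $t_j$ is a successor of $u$ coding $\langle j,\bn^j\rangle$. From (D3),
\[e\bigl(t_j,g\wedge(X^9\to X^{10})\bigr)<a^C\leq e(t_j,g),\]
so $e(t_j,X^{10})<e(t_j,X^9)$. For $P=\sum_{i=0}^d(\ell(t_j,x_i)-1)$, (L1) now gives
\[a^{10(P+d+1)}\leq e(t_j,X^{10})<e(t_j,X^9)\leq a^{9P}.\]
Hence $\iota(a)>9P$. By \eqref{eq:growth} each $\ell(t_j,x_i)$ is at least $11$, so $9P\geq8\sum_i\ell(t_j,x_i)+2$ and Lemma \ref{lem:code} applies.

Some disjunct of $\theta$ has value at least $a$ at $t_j$. By parts (1) and (2) of that lemma, either $\bn^j$ is accepting, and we stop, or there is a rule $\langle Z(\bn^j),\delta\rangle$ with $e(t_j,\nxt(\bar x^\delta))\geq a$. In the latter case, part (3) and Lemma \ref{lem:step} give a successor $t_{j+1}$ of $t_j$ which codes $\langle j+1,\bn^j+\delta\rangle$. By transitivity it is a successor of $u$, and we continue. This proves the first claim.

Suppose that the construction never stops. By \eqref{eq:growth}, the numbers $\ell(t_j,x_0)$ are finite and unbounded, so $\M$ is infinite. Moreover,
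\[e(u,\beta)\leq e(t_j,g)\cdot e(t_j,g\to x_0)\leq e(t_j,x_0)\]
for all $j$, so $e(u,\beta)\leq a^n$ for all $n$. In a weakly-archimedean algebra this would make (D4) true at $u$.
\end{proof}

We now turn to the construction of countermodels, in a form that will also serve in the next two sections. Let $1\leq J\leq\omega$. A \termDef{descending sequence} is a sequence of tuples $\langle b^j_0,\dots,b^j_{k-1}\rangle\in A^k$, for $j<J$, with $b_i^{j+1}\leq b_i^j$. A \termDef{track} for it in a transitive model consists of a world $u=t_{-1}$ and successors $t_j$ of $u$, for $0\leq j<J$, such that:
\begin{itemize}
\item[(T1)] $e(t_j,x_i)=b^j_i$ for $0\leq j<J$ and $i<k$;
\item[(T2)] on the successors of $u$, the variables $r_0,r_1$ take values in $\{0,1\}$, and $g$ is true exactly at the worlds $t_j$ with $j\geq0$;
\item[(T3)] for $0\leq j<J$ and $\rho=r_{j\bmod2}$, the world $t_j$ is a successor of $t_{j-1}$ at which $\rho$ is true, and every such successor is some $t_{j'}$ with $j'\geq j$.
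\end{itemize}
If $\chi$ is built from $x_0,\dots,x_{k-1}$ by monotone propositional operations, these conditions give
\begin{equation}\label{eq:track}
e\bigl(t_{j-1},\Diamond(r_{j\bmod2}\cdot\chi)\bigr)=e(t_j,\chi).
\end{equation}
In particular, for $h\leq k$,
\begin{equation}\label{eq:next}
\text{if }e(t_{j-1},z_i)=b^j_i\text{ for all }i<h,\text{ then }e(t_{j-1},\nxt(z_0,\dots,z_{h-1}))=1.
\end{equation}

Let $\mathfrak F_{J,k}$ be the transitive frame with worlds $u$, $t_j$ and $s_{j,i}$, for $0\leq j<J$ and $0\leq i<k$, in which
\begin{itemize}
\item $u$ sees all other worlds;
\item $t_j$ sees the $t_{j'}$ with $j'>j$ and the $s_{j',i}$ with $j'\geq j$;
\item $s_{j,i}$ sees the $s_{j,i'}$ with $i'<i$.
\end{itemize}
Here $s_{j,i}$ has height $i$, while $u$ and the $t_j$ have height at least $k$. Let $\sigma=\sigma_k$ be the following substitution by formulas in one variable $p$:
\[\sigma x_i=\Diamond(\varepsilon_i\wedge p)\ \ (i<k),\qquad \sigma r_0=\sigma r_1=\Diamond^k1\wedge\neg p,\qquad\sigma y=p.\]

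\begin{lemma}\label{lem:track}
Let $\A$ be a non-trivial chain, $a\in A$, and $\langle b^j\rangle_{j<J}$ a descending sequence in $A^k$.
\begin{enumerate}
\item If $J$ is finite, then every transitive frame with a strict path of length $J$ carries an $\A$-model with a track for the sequence and $e(u,y)=a$.
\item If $J$ is finite or $\A$ is complete, then there is an $\A$-model $\M$ on $\mathfrak F_{J,k}$ such that $u,t_0,t_1,\dots$ is a track for the sequence in $\M^\sigma$, with $e^\sigma(u,y)=a$ and $e^\sigma(u,g)=\neg a$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Name the path $u,t_0,\dots,t_{J-1}$. By transitivity and strictness, these worlds are distinct and none of them sees an earlier one. Put $e(u,y)=a$, $e(t_j,x_i)=b^j_i$ and $e(t_j,r_{j\bmod2})=1$, and let all remaining values of variables be $0$. Conditions (T1) and (T2) are clear. Condition (T3) holds even if $t_{j-1}$ is reflexive, since $r_{j\bmod2}$ has value $0$ there.

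(2) Put $e(u,p)=a$, $e(t_j,p)=0$ and $e(s_{j,i},p)=b^j_i$. Then $e(t_j,\sigma x_i)=\bigvee_{j'\geq j}b_i^{j'}=b^j_i$. The formula $\sigma r_0=\sigma r_1$ has value $1$ at each $t_j$, value $0$ at each $s_{j,i}$, and value $\neg a$ at $u$.
\end{proof}

\begin{proposition}\label{prop:main}
Let $M$ be deterministic, $\varphi=\varphi_{M,\bn^0}$ and $\sigma=\sigma_{d+1}$.
\begin{enumerate}
\item If $M$ rejects $\bn^0$, then $\varphi$ and $\sigma\varphi$ are valid in all transitive models over chains.
\item If $M$ does not accept $\bn^0$, then $\varphi$ and $\sigma\varphi$ are valid in all finite transitive models over chains, and in all transitive models over weakly-archimedean chains.
\item If $M$ accepts $\bn^0$, then $\varphi$ is not valid in $\F_\cA$ and $\sigma\varphi$ is not valid in $\omega4\K_\cA$.
\end{enumerate}
\end{proposition}
\begin{proof}
Parts (1) and (2) follow from Lemma \ref{lem:sound}, applied to $\M$ and to $\M^\sigma$.

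For (3), let $\bn^0,\dots,\bn^{J-1}$ be the accepting run. Choose $\A\in\cA$ and $a\in A$ with $\iota(a)>10\sum_im_i(J-1,\bn^{J-1})$. The tuples $b^j_i=a^{m_i(j,\bn^j)}$ form a descending sequence. By Lemma \ref{lem:track}, it suffices to show that $e(u,\varphi)<1$ for any track for this sequence with $e(u,y)=a$.

At $t_j$ the formula $\test_{Z(\bn^j)}$ is true. If $j<J-1$, then \eqref{eq:next} shows that $\nxt(\bar x^\delta)$ is true there for the rule applied at step $j$. If $j=J-1$, then $Z(\bn^j)\in F$. At all other successors of $u$, $\neg g$ is true. Thus $\Box\theta$ is true at $u$, and so is $\nu$, by \eqref{eq:next}. We evaluate the four disjuncts at $u$.
\begin{itemize}
\item (D1) has value $a<1$.
\item (D2) is not true, since $S_0+1<\iota(a)$.
\item Each $e(t_j,X)$ is of the form $a^m$ with $C<m$ and $10m<\iota(a)$. Then $a^Ca^{9m}>a^{10m}$, so $a^{9m}\to a^{10m}<a^C$. The consequent of (D3) is the maximum of these finitely many values, so (D3) is not true.
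\item $e(u,\beta)=a^m$ with $m=C+m_0(J-1,\bn^{J-1})<\iota(a)$, so (D4) is not true.
\end{itemize}
Since $\A$ is a chain, $e(u,\varphi)<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $M$ as in (F1). By parts (1) and (3) of the proposition, a decision procedure for validity would separate the accepted configurations from the rejected ones. Under either additional hypothesis, parts (2) and (3) reduce non-acceptance to validity. For the one-variable statements, use $\sigma\varphi$ in place of $\varphi$.
\end{proof}

The number of variables is optimal, since formulas without variables are evaluated classically and $K4$ is decidable and has the finite model property.

\section{Transitive \L ukasiewicz logics}\label{sec:luk}

By \cite{Vi21}, the local consequence relations of $4\K_\sL$ and $4\K_{\omega\sL}$ are different. We will see that they have the same theorems but different complexity.

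\begin{theorem}\label{th:luk}
The following hold, also for the one-variable fragments.
\begin{enumerate}
\item The classes $4\K_\sL$, $\omega4\K_\sL$ and $4\K_{\omega\sL}$ have the same valid formulas. This set is $\Pi^0_1$-complete, and so is $\vdash_{4\K_{\omega\sL}}$.
\item The relations $\vdash_{4\K_\sL}$ and $\vdash^g_{\K_\sL}$ are $\Pi^0_2$-complete.
\end{enumerate}
\end{theorem}

For the first part we combine the classical transitive filtration (see \cite{ChZa97}) with rounding. Let $|\chi|$ be the number of symbols of $\chi$.

\begin{lemma}\label{lem:filt}
Let $\M\in4\K_\sL$, let $\Phi$ be a finite set closed under subformulas, and let $N\geq1$. There are a finite transitive $MV_N$-model $\langle W',R',e'\rangle$ and a map $w\mapsto\bar w$ from $W$ to $W'$ such that
\[|e'(\bar w,\chi)-e(w,\chi)|\leq|\chi|/N\qquad(w\in W,\ \chi\in\Phi).\]
If $\M$ is an $MV_N$-model, then $e'(\bar w,\chi)=e(w,\chi)$.
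\end{lemma}
\begin{proof}
Define $\bar w\colon\Phi\to MV_N$ by $\bar w(\chi)=\lfloor Ne(w,\chi)\rfloor/N$. Let $W'$ be the set of these functions, and put $e'(\bar w,q)=\bar w(q)$ for variables $q\in\Phi$. Let $R'\bar w\bar v$ hold when
\[\bar w(\Box\chi)\leq\min\{\bar v(\chi),\bar v(\Box\chi)\}\quad\text{and}\quad\bar w(\Diamond\chi)\geq\max\{\bar v(\chi),\bar v(\Diamond\chi)\}\]
for all $\Box\chi\in\Phi$ and all $\Diamond\chi\in\Phi$, respectively. Then $R'$ is transitive, and $Rwv$ implies $R'\bar w\bar v$ because $R$ is transitive.

Let $\eta=0$ if $\M$ is an $MV_N$-model, and $\eta=1/N$ otherwise. We prove the bound $|\chi|\eta$ by induction on $\chi$. It is clear for variables and constants. The binary connectives are $1$-Lipschitz in each argument, so errors at most add up. For $\Diamond\chi$, the fact that $Rwv$ implies $R'\bar w\bar v$ gives $e'(\bar w,\Diamond\chi)\geq e(w,\Diamond\chi)-|\chi|\eta$. Conversely, if $R'\bar w\bar v$, then
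\[e'(\bar v,\chi)\leq\bar v(\chi)+(|\chi|+1)\eta\leq\bar w(\Diamond\chi)+(|\chi|+1)\eta\leq e(w,\Diamond\chi)+(|\chi|+1)\eta.\]
Likewise $e'(\bar w,\Box\chi)\leq e(w,\Box\chi)+|\chi|\eta$, and $R'\bar w\bar v$ implies
\[e'(\bar v,\chi)\geq\bar v(\chi)-|\chi|\eta\geq\bar w(\Box\chi)-|\chi|\eta\geq e(w,\Box\chi)-(|\chi|+1)\eta.\qedhere\]
\end{proof}

For the second part we use premises to follow an infinite run on a shrinking scale. For every affine function $L$ with integer coefficients one can compute a formula defining $\min\{1,\max\{0,1-L\}\}$ in $[0,1]_\sL$ \cite[Section 3.1]{CDM00}. This formula is true exactly when $L\leq0$. Hence any finite combination, by conjunction and disjunction, of non-strict integer linear inequalities between values of formulas is expressed by the truth of a formula.

Let $M$ and $n_2,\dots,n_d$ be an instance of (F2). In the next two conditions, formulas stand for their values at a world, and sums and numerical coefficients have their real meaning. Let $\theta_\sL$ be true exactly when $r_0,r_1\in\{0,1\}$ and either $g=0$, or for some $\langle Z,\delta\rangle\in T$ and $\rho\in\{r_0,r_1\}$
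\begin{gather}
x_i=x_0\ \ (i\in Z),\qquad 2x_i\leq x_0\ \ (i\in\{1,\dots,d\}\setminus Z),\label{eq:Ltest}\\
c_i(\delta)\,\Diamond(\rho x_i)=x_i\ \ (0\leq i\leq d),\qquad\Diamond\bigl(\rho(x_0\oplus\dots\oplus x_d)\bigr)=\sum_{i=0}^d\Diamond(\rho x_i).\label{eq:Lnext}
\end{gather}
Let $\psi_\sL$ fail to be true exactly when
\[g>0,\qquad0<x_1<2x_0,\qquad x_0<2^{n_i+1}x_i<4x_0\ \ (2\leq i\leq d).\]

\begin{lemma}\label{lem:luk}
The following are equivalent, and remain so if $\sigma_{d+1}$ is applied to the formulas in (2) and (3):
\begin{enumerate}
\item for some $n_1$ there is an infinite run from $\langle n_1,\dots,n_d\rangle$;
\item $\Box\theta_\sL\not\vdash_{4\K_\sL}\Box\psi_\sL$;
\item $\theta_\sL\not\vdash^g_{\K_\sL}\psi_\sL$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given an infinite run $\langle\bn^j\rangle$ as in (1), apply Lemma \ref{lem:track}(2) with $a=1$ and $b^j_i=4^{-j}2^{-n^j_i}/(d+1)$. We have $\sum_ib^j_i\leq1$, and $b_i^{j+1}=b_i^j/c_i(\delta)$ for the rule applied at step $j$. So in $\M^\sigma$ conditions \eqref{eq:Ltest} and \eqref{eq:Lnext} hold at $t_j$, by \eqref{eq:track}. At all other worlds $g$ has value $0$. Thus $\theta_\sL$ is true everywhere, while $\psi_\sL$ is not true at $t_0$. This gives (2) and (3), with and without $\sigma$.

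Conversely, each of these four statements gives a model and a set $V$ of worlds, closed under successors, such that $\theta_\sL$ is true on $V$ and $\psi_\sL$ is not true at some $t_0\in V$. Say that $t\in V$ \textit{approximates} $\bn$ if $e(t,g)=1$, all $e(t,x_i)$ are positive, and
\[|\lambda_i(t)-n_i|<1\ \ (1\leq i\leq d),\qquad\text{where }\lambda_i(t)=\log_2\frac{e(t,x_0)}{e(t,x_i)}.\]
Then $t_0$ approximates $\langle n_1,\dots,n_d\rangle$ for $n_1=\lceil\lambda_1(t_0)\rceil\geq0$.

Suppose that $t$ approximates $\bn$, and take $\langle Z,\delta\rangle$ and $\rho$ as provided by $\theta_\sL$ at $t$. By \eqref{eq:Ltest}, $\lambda_i(t)=0$ for $i\in Z$ and $\lambda_i(t)\geq1$ otherwise, so $Z=Z(\bn)$. Put $q_i=e(t,x_i)/c_i(\delta)$. By \eqref{eq:Lnext}, for each sufficiently small $\eta>0$ there is a successor $t'$ with $e(t',\rho)=1$ and $\sum_ie(t',x_i)>\sum_iq_i-\eta$. Also $e(t',x_i)\leq q_i$ for all $i$, and so
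\[q_i-\eta<e(t',x_i)\leq q_i.\]
Now $\log_2(q_0/q_i)=\lambda_i(t)+\delta_i$, and the inequalities defining approximation are strict. Hence, for $\eta$ small enough, $t'$ approximates $\bn+\delta$. Iterating, we obtain an infinite run.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:luk}]
(1) If $e(w,\varphi)<1$ in a model in $4\K_\sL$, then Lemma \ref{lem:filt}, with $N$ large, refutes $\varphi$ in a finite transitive $MV_N$-model. By its last claim, failures of $\vdash_{4\K_{\omega\sL}}$ are also witnessed by such models. These models can be enumerated and checked, so both problems are $\Pi^0_1$. Hardness is given by Theorem \ref{th:main}.

(2) Hardness follows from Lemma \ref{lem:luk} and (F2). For the upper bound we use that the set of first-order sentences having value $1$ in some $[0,1]_\sL$-structure is $\Pi^0_1$ \cite[Section 6.3]{Ha98}. Let $\chi^\sharp(v)$ be the standard translation of $\chi$ and let $c$ be a constant. In $[0,1]_\sL$, $b<1$ if and only if $b^n=0$ for some $n$. So $\Gamma\not\vdash_{4\K_\sL}\varphi$ if and only if, for some $n$, the conjunction of
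\[\forall v\forall w(Rvw\vee\neg Rvw),\qquad\gamma^\sharp(c)\ \ (\gamma\in\Gamma),\qquad\neg\bigl(\varphi^\sharp(c)^n\bigr)\]
and the transitivity axiom has value $1$ in some structure. This is a $\Sigma^0_2$ condition. For $\vdash^g_{\K_\sL}$, omit transitivity and replace $\gamma^\sharp(c)$ by $\forall v\,\gamma^\sharp(v)$.
\end{proof}

\section{Transitive Product logics}\label{sec:prod}

In this section $\A$ is $[0,1]_\Pi$ or the one-generated product algebra. Both are complete. For $0<a<1$ we have $\iota(a)=\infty$, and $\ell(b)$ is finite exactly when $b>0$, that is, when $\neg\neg b=1$. The first fact lets the construction of Section \ref{sec:undec} follow infinite runs. The second lets us impose finite deadlines on them.

\begin{theorem}\label{th:prod}
The set of formulas valid in $4\K_\A$ and the relations $\vdash_{4\K_\A}$ and $\vdash^g_{\K_\A}$ are $\Pi^1_1$-complete. The same holds for their one-variable fragments.
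\end{theorem}

Let $M$, $\bn^0$, $T_0$ be an instance of (F3). We keep the notation of Section \ref{sec:undec} and store the deadline in a variable $x_{d+1}$. Put
\[\nxt_{Z,\delta}\coloneqq\begin{cases}\nxt(\bar x^\delta)&\text{if }\langle Z,\delta\rangle\in T_0,\\ \nxt(\bar x^\delta,x_{d+1})&\text{otherwise,}\end{cases}\]
so that the deadline may be chosen afresh only after a rule of $T_0$. Let
\begin{align*}
\theta_\Pi&\coloneqq\neg g\vee\Bigl(\neg\neg x_{d+1}\wedge(x_{d+1}\to x_0)\wedge\bigvee_{\langle Z,\delta\rangle\in T}(\test_Z\wedge\nxt_{Z,\delta})\Bigr),\\
\varphi_\Pi&\coloneqq\bigl((\nu\wedge\Box\theta_\Pi)\to y\bigr)\vee\neg y,\qquad\psi_\Pi\coloneqq(\nu\to y)\vee\neg y.
\end{align*}

\begin{lemma}\label{lem:prod}
The following are equivalent, and remain so if $\sigma_{d+2}$ is applied to the formulas in (2) and (3):
\begin{enumerate}
\item some infinite run from $\bn^0$ uses rules of $T_0$ infinitely often;
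\item $\varphi_\Pi$ is not valid in $4\K_\A$;
\item $\theta_\Pi\not\vdash^g_{\K_\A}\psi_\Pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\langle\bn^j\rangle$ be a run as in (1), and let $j^*$ be the first step, from $j$ on, at which a rule of $T_0$ is applied. Put $a=\frac12$, $b^j_i=a^{m_i(j,\bn^j)}$ for $i\leq d$, and $b^j_{d+1}=b_0^{j^*}$. This sequence is descending and $0<b^j_{d+1}\leq b^j_0$. Moreover, $b^{j+1}_{d+1}=b^j_{d+1}$ unless the rule at step $j$ is in $T_0$. Take $\M^\sigma$ from Lemma \ref{lem:track}(2). By \eqref{eq:next}, $\theta_\Pi$ is true at every $t_j$ with $j\geq0$, and $\nu$ is true at $u$. At $u$ and the $s_{j,i}$, $g$ has value $0$. So $\theta_\Pi$ is true everywhere, and $\varphi_\Pi$ and $\psi_\Pi$ have value $\frac12$ at $u$. This gives (2) and (3), with and without $\sigma$.

Conversely, each of these four statements gives a model and a world $u$ such that $0<a<1$ for $a=e(u,y)$, $e(u,\nu)\geq a$, and $e(t,\theta_\Pi)\geq a$ for all $t$ reachable from $u$ in one or more steps. Since $\iota(a)=\infty$, the hypotheses on the index in Lemmas \ref{lem:step} and \ref{lem:code} are automatic. As before, some successor $t_0$ of $u$ codes $\langle0,\bn^0\rangle$.

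Suppose that $t_j$ codes $\langle j,\bn^j\rangle$, and put $L_j=\ell(t_j,x_{d+1})$. By Lemma \ref{lem:code}(1), the second disjunct of $\theta_\Pi$ has value at least $a$ at $t_j$. Its first two conjuncts, with (L3) and \eqref{eq:growth}, give
\begin{equation}\label{eq:deadline}
\infty>L_j\geq\ell(t_j,x_0)-1\geq C\cdot4^j.
\end{equation}
By the third conjunct and Lemma \ref{lem:code}(2), there is a rule $\langle Z,\delta\rangle$ with $Z=Z(\bn^j)$ and $e(t_j,\nxt_{Z,\delta})\geq a$. Lemmas \ref{lem:step} and \ref{lem:code}(3) yield a successor $t_{j+1}$ coding $\langle j+1,\bn^j+\delta\rangle$, with $L_{j+1}\leq L_j+C$ if the rule is not in $T_0$.

We obtain an infinite run. If it used $T_0$ only finitely often, then $L_j$ would grow at most linearly, contradicting \eqref{eq:deadline}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:prod}]
Hardness follows from Lemma \ref{lem:prod} and (F3). For the upper bounds, let $\Phi$ be the set of subformulas of a given instance and take a countermodel. For each world and each modal formula in $\Phi$, choose countably many successors that yield the same infimum or supremum. Closing the refuting world under these choices gives a countable submodel with the same values on $\Phi$, transitive if the original model is. So a countermodel exists if and only if there are a frame on a subset of $\N$ and a countable table of real values, for its worlds and the formulas in $\Phi$, satisfying the evaluation clauses and the requirements of the instance. These conditions, including membership of the values in $A$, are arithmetical in a code of the frame and the table. Hence the existence of a countermodel is $\Sigma^1_1$.
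\end{proof}

\section{The absence of linearity}\label{sec:nonlin}

We finally prove the conjecture stated in a footnote at the beginning of \cite[Section 3]{Vi21}.

\begin{theorem}\label{th:nonlin}
Let $\cA$ be a non-contractive class of weakly-archimedean $\FL$-algebras, not necessarily linearly ordered. The one-variable fragments of $\vdash_{4\K_\cA}$ and $\vdash_{\omega4\K_\cA}$ are $\Pi^0_1$-hard, and in particular undecidable.
\end{theorem}

As in \cite{Vi21}, the computation will start at the worlds of least height. Without linearity a true disjunction need not have a true disjunct, so we cannot distinguish cases. Instead we write the whole transition function as a term. All relevant values then stay among the powers of one element, which form a chain in any algebra.

Call a function $\mathbb Z^{d+1}\to\mathbb Z$ a \termDef{lattice form} if it is obtained by $\max$ and $\min$ from affine functions with integer coefficients. Addition distributes over $\max$ and $\min$, and a change of sign interchanges them, so lattice forms are effectively closed under sums and differences. Call a lattice form \termDef{positive} if all its coefficients, including the constant terms, are at least $1$. From a positive form $G$ we obtain a term $f(z_0,\dots,z_d,y)$ by replacing each affine function $c+\sum_ic_im_i$ by $y^c\prod_iz_i^{c_i}$, $\max$ by $\wedge$, and $\min$ by $\vee$. In every $\FL$-algebra,
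\begin{equation}\label{eq:term}
f(a^{m_0},\dots,a^{m_d},a)=a^{G(\bmm)}\qquad(\bmm\in\N^{d+1}).
\end{equation}

\begin{lemma}\label{lem:forms}
From a deterministic $M$ and a configuration $\bn^0$ one can compute positive lattice forms $G_0,\dots,G_d,G_*$ with the following property. Let $\bmm^0=\mathbf0$ and $m^{j+1}_i=G_i(\bmm^j)$. If $M$ accepts $\bn^0$, then $G_*(\bmm^j)=G_0(\bmm^j)$ for some $j$. Otherwise $G_*(\bmm^j)=G_0(\bmm^j)+1$ for all $j$.
\end{lemma}
\begin{proof}
For $1\leq i\leq d$ put $q_i(\bmm)=n^0_i+m_i-m_0$, and let $\mathbf q=\langle q_1,\dots,q_d\rangle$. Let $I_Z$ be the minimum of the functions $1-\min\{q_i,1\}$ for $i\in Z$ and $\min\{q_i,1\}$ for $i\in\{1,\dots,d\}\setminus Z$. If $\mathbf q(\bmm)\in\N^d$, then $I_Z(\bmm)$ is $1$ for $Z=Z(\mathbf q(\bmm))$ and $0$ otherwise. Define
\begin{gather*}
G_0=L(1+m_0+\dots+m_d),\qquad G_*=G_0+1-\sum_{Z\in F}I_Z,\\
G_i=G_0+m_i-m_0+\sum_{\langle Z,\delta\rangle\in T}\delta_iI_Z\qquad(1\leq i\leq d).
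\end{gather*}
Adding $G_0$ to a lattice form adds $L$ to all its coefficients, so we can compute an $L$ that makes all these forms positive. We have
\[q_i(\bmm^{j+1})=q_i(\bmm^j)+\sum_{\langle Z,\delta\rangle\in T}\delta_iI_Z(\bmm^j).\]
By induction, $\mathbf q(\bmm^j)$ is the $j$-th configuration of the run from $\bn^0$, the last one being repeated if the run stops. The claim follows from the definition of $G_*$.
\end{proof}

By positivity, each $m^j_i$ increases with $j$. Let $f_0,\dots,f_d,f_*$ be the terms associated with these forms. We now use the following abbreviations for formulas in the variable $p$:
\[g\coloneqq\Diamond^{d+2}1,\qquad x_i\coloneqq\Box(\varepsilon_i\to p)\ \ (i\leq d),\qquad y\coloneqq\Box(\varepsilon_{d+1}\to p).\]
Write $\Box_g\chi$ for $\Box(g\to\chi)$, and $\hat f$ for $f(\Box_gx_0,\dots,\Box_gx_d,y)$. Let
\[\Gamma\coloneqq\Bigl\{\Diamond(g\wedge y)\to\Box_gy,\ \ \Box_g\bigwedge_{i=0}^d(x_i\leftrightarrow\hat f_i)\Bigr\},\qquad\psi\coloneqq(x_0\wedge\hat f_*)\to x_0y.\]

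\begin{proposition}\label{prop:nonlin}
For $\cA$ as in Theorem \ref{th:nonlin}, the following are equivalent:
\begin{enumerate}
\item $M$ accepts $\bn^0$;
\item $\Gamma\not\vdash_{\omega4\K_\cA}\Box_g\psi$;
\item $\Gamma\not\vdash_{4\K_\cA}\Box_g\psi$.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume (1). Take $J$ with $G_*(\bmm^J)=G_0(\bmm^J)\eqqcolon N$, and an element $a$ of some $\A\in\cA$ with $\iota(a)>N$. On $\mathfrak F_{J+1,d+2}$ put
\[e(s_{j,i},p)=a^{m_i^{J-j+1}}\ \ (i\leq d),\qquad e(s_{j,d+1},p)=a,\]
and let $p$ be $0$ elsewhere. The successors of $u$ at which $g$ is true are $t_0,\dots,t_J$. Since the exponents $m^j_i$ increase with $j$,
\[e(t_j,y)=a,\qquad e(t_j,x_i)=a^{m_i^{J-j+1}},\qquad e(t_j,\Box_gx_i)=a^{m_i^{J-j}}.\]
By \eqref{eq:term}, $\Gamma$ is true at $u$ and $e(t_0,\psi)=a^N\to a^{N+1}<1$. This proves (2), which trivially implies (3).

Now assume that (1) fails, and let $\Gamma$ be true at a world $u$ of a model in $4\K_\cA$. Let $V$ be the set of successors of $u$ at which $g$ is true. We must show that $\psi$ is true on $V$. For $t,t'\in V$ the first premise gives
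\[e(t,y)\leq e(u,\Diamond(g\wedge y))\leq e(u,\Box_gy)\leq e(t',y),\]
so $y$ has a constant value $a$ on $V$. The second premise gives $e(t,x_i)=e(t,\hat f_i)$ for $t\in V$. By transitivity, $e(t,\Box_gx_i)$ is the infimum of the values of $x_i$ at the successors of $t$ in $V$. We distinguish two cases, computing heights in the subframe $V$.
\begin{itemize}
\item Let $t$ have finite height $j$. We claim that $e(t,\Box_gx_i)=a^{m^j_i}$, and hence, by \eqref{eq:term}, $e(t,x_i)=a^{m_i^{j+1}}$. For $j=0$ the infimum is empty and equals $a^0$. For $j>0$, all successors of $t$ in $V$ have height below $j$ and one has height $j-1$. The claim follows by induction, because the exponents increase. By Lemma \ref{lem:forms}, $e(t,\hat f_*)=e(t,x_0)\,a$, so $\psi$ is true at $t$.
\item Let $t$ have infinite height. As $G_0$ is positive, $e(v,x_0)\leq a\cdot e(v',x_0)$ whenever $v,v'\in V$ and $Rvv'$. Following paths from $t$, we get $e(t,x_0)\leq a^n$ for all $n$. Weak archimedeanicity gives $e(t,x_0)\,a=e(t,x_0)$, so $\psi$ is again true at $t$.
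\end{itemize}
Thus (3) fails.
\end{proof}

Theorem \ref{th:nonlin} follows from this proposition and (F1).

\section{Conclusions and Future work}

Over chains, the undecidability of transitive modal many-valued logics needs neither premises, nor $\Delta$, nor weak archimedeanicity, and it occurs with one variable. In particular, the theorems of the \L ukasiewicz and Product logics of $K4$ frames, or of $S4$ frames, admit no recursive axiomatization with finitary rules. Over all transitive frames the two logics nevertheless behave very differently: \L ukasiewicz validity has the finite model property, while Product validity is not even hyperarithmetical.

Our proofs use either linearity (Theorem \ref{th:main}) or weak archimedeanicity together with premises (Theorem \ref{th:nonlin}). They do not decide whether validity or local consequence is decidable for transitive models over the class of all $\FL$-algebras. Nor do they apply to classes of $n$-contractive algebras for a fixed $n$, where the powers of one element cannot store an unbounded counter.

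\end{document}
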